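\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent #1\par\nobreak\smallskip\noindent\ignorespaces}

\begin{document}

\title{Two-dimensional Coulomb gases behind a convex wall: scaling limits and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the local scaling limits of two-dimensional Coulomb gases at $\beta=2$ that are confined to an arbitrary convex domain, with a weight comparable to a power $a>-1$ of a concave function. The domain, the weight and the point of observation may depend on the particle number in any way. Every limiting kernel is the reproducing kernel of a space of analytic functions, fixed by the local limits of the weight and of the Green function. For thin domains we evaluate the kernel at every bulk point and at the edge. This proves the universality of the deformed sine- and Bessel-kernels conjectured by Nagao, Akemann, Kieburg and Parra. It also gives the strongly non-Hermitian limit directly, with a further kernel at the tip of the domain. The same method yields a universal limit at the corners of Lipschitz domains, and applies to almost Hermitian gases in a confining potential.
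\end{abstract}

\section{Introduction}

At inverse temperature $\beta=2$, charges in the plane form a determinantal point process whose kernel reproduces a space of polynomials. If the gas is squeezed towards a line until its width is comparable to the particle spacing, its statistics interpolate between those of Hermitian and non-Hermitian random matrices. Fyodorov, Khoruzhenko and Sommers \cite{FKS} found this regime of weak non-Hermiticity in the elliptic Ginibre ensemble. Their bulk kernel was later obtained for certain non-Gaussian deformations \cite{ACV}, and for further model ensembles and radially symmetric potentials \cite{AB,BS}. For general potentials, the method of \cite{AB} requires the limit to be translation invariant a priori. A recent preprint of Ameur \cite{Am} is devoted to bulk universality for the almost Hermitian gas.

A hard wall changes the kernels. Nagao, Akemann, Kieburg and Parra \cite{NAKP} solved a family of gases confined to an ellipse, using the planar orthogonality of the Gegenbauer polynomials \cite{ANPV}. At weak non-Hermiticity they found new deformations of the sine-kernel at the centre of the ellipse and of the Bessel-kernel at its tip. They conjectured that the first holds at every bulk point, and that the second is universal. They reached strong non-Hermiticity only through an iterated limit, and conjectured that the resulting bulk kernel is universal too. Related solvable gases on an elliptic annulus are treated in \cite{Na}.

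For a wall that does not move with the particle number $N$, more is known. At smooth boundary points and for weights that are positive there, the limit is the kernel of truncated unitary matrices \cite{ZS}; see Lubinsky \cite{Lu}, Totik \cite{To} and H\"ubner \cite{Hu}. Cronvall and Wennman \cite{CW} proved this for real-analytic walls in real-analytic external fields. For domains with corners, asymptotics of the orthogonal polynomials away from the corners are given in \cite{St,MW}. These results do not cover collapsing domains, or the scaling limit at a corner itself.

In this paper we treat all sequences of convex domains at once, with no smoothness assumption. Theorem~\ref{main} identifies the limiting kernel and shows that no other limits occur. Theorem~\ref{thin} evaluates it for thin domains and proves the three conjectures above. The bulk kernel turns out to depend on the whole cross-section of the weight. The edge kernel depends only on $a$ and on one effective non-Hermiticity parameter.

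The proof uses no orthogonal polynomials. We bound the kernel from above by compactness in a space of entire functions, and from below by trial polynomials. This scheme is that of \cite{CW}, with roots in \cite{LL}. There the trial functions are built for each explicit limit. Here we approximate a dense subset of the limiting space, without knowing its kernel. For this we use H\"ormander's $\bar\partial$-estimate, a familiar tool in the bulk of two-dimensional gases \cite{Be}, together with the classical device of dilation.

Section~\ref{model} introduces the gases and states the main theorem. Section~\ref{crit} proves a general criterion for the convergence of kernels, and Section~\ref{convex} applies it to convex walls. Thin domains are the subject of Section~\ref{sthin}. Appendix~\ref{corner} treats corners of domains that need not be convex, and Appendix~\ref{pot} treats confining potentials.

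\section{A family of Coulomb gases on convex domains}\label{model}

We write $z=x+iy$ and $\br z=1+|z|$. The open disc is $B(z,r)$, and $D^\circ$ is the interior of $D$. Constants $C,c>0$ do not depend on $N$.

Let $E_N\subset\C$ be compact and convex, with interior points. We consider the distribution
\begin{equation}
P(z_1,\dots,z_N)=\frac1{Z_N}\prod_{j=1}^Nw_N(z_j)\prod_{j<l}|z_j-z_l|^2
\end{equation}
with the weight
\begin{equation}\label{weight}
w_N=c_N\,v_N\,\rho_N^{\,a}\quad\text{on }E_N^\circ,\qquad w_N=0\quad\text{elsewhere}.
\end{equation}
Here $\rho_N$ is positive and concave, and $v_N$ is measurable with $C_0^{-1}\le v_N\le C_0$. The numbers $a>-1$ and $C_0$ are fixed. The normalisation $c_N>0$ does not affect $P$.

Put $d\mu_N=w_N\,d^2z$, and let $k_N$ be the reproducing kernel of the polynomials of degree less than $N$ in $L^2(\mu_N)$. The correlation functions are $\det[K_N(z_j,z_l)]$, where
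\begin{equation}
K_N(z,z')=\sqrt{w_N(z)w_N(z')}\;k_N(z,z').
\end{equation}
If $\mu_N\to\mu$ vaguely and $k_N\to k$ locally uniformly, all correlation measures converge. By Hadamard's inequality, the gas then converges in law to the determinantal process with kernel $k$ relative to $\mu$.

The gas of \cite{NAKP} has $v_N=1$ and $\rho_N=1-\frac{2\tau}{1+\tau}x^2-\frac{2\tau}{1-\tau}y^2$, on the ellipse $\rho_N\ge0$. Let $1/\tau=1+s^2/(2N^2)$ and $\alpha=a+\frac12$. It is shown in \cite[Section 4]{NAKP} that $N^{-2}K_N(z/N,z'/N)$ tends to
\begin{equation}\label{oldbulk}
\frac{2(1-4y^2/s^2)^{a/2}(1-4y'^2/s^2)^{a/2}}{s\pi^{3/2}\Gamma(a+1)}
\int_0^1\frac{(cs/2)^{\alpha}}{I_\alpha(cs)}\cos\big(c(z-\bar z')\big)\,dc,
\end{equation}
and that $(4N^4)^{-1}K_N(1-Z/2N^2,1-Z'/2N^2)$ tends to
\begin{equation}\label{oldedge}
\frac{(s/2)^{a-1/2}\sqrt{u_s(Z)u_s(Z')}}{4\sqrt\pi\,\Gamma(a+1)}
\int_0^1\frac{c^{\alpha+1}}{I_\alpha(cs)}\,
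\frac{J_\alpha(c\sqrt Z)}{Z^{\alpha/2}}\,\frac{J_\alpha(c\sqrt{\bar Z'})}{\bar Z'^{\alpha/2}}\,dc .
\end{equation}
Here $u_s(X+iY)=(s^2/4+X-Y^2/s^2)^a$.

The class \eqref{weight} is invariant under affine maps. We may therefore assume that the magnification around the point of interest has already been carried out. Let $g_N$ be the Green function of $\C\setminus E_N$ with pole at infinity, extended by zero to $E_N$. For a measure $\mu$ and a function $h$ define
\begin{equation}\label{space}
\HH(\mu,h)=\big\{f\text{ entire}:\ f\in L^2(\mu),\ \ |f(z)|\le C\br z^ne^{h(z)}\text{ for some }C,n\big\},
\end{equation}
with the norm $\|\cdot\|$ of $L^2(\mu)$.

\begin{thm}\label{main}
Suppose that $0\in E_N$, that $E_N\to D$ in the local Hausdorff sense, and that $\mu_N\to\mu\ne0$ vaguely.
\begin{itemize}
\item[(i)] If $Ng_N\to h\not\equiv0$ locally uniformly, then $\HH(\mu,h)$ is a non-zero reproducing kernel Hilbert space, and $k_N$ converges to its kernel locally uniformly on $\C^2$.
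\item[(ii)] If $D\ne\C$ has interior points and $Ng_N\to\infty$ on $\C\setminus D$, then $k_N$ converges locally uniformly on $D^\circ\times D^\circ$ to the kernel of the Bergman space $A^2(D^\circ,\mu)$.
\end{itemize}
These two cases are exhaustive, in the following sense. Take any gases \eqref{weight} and any points $p_N\in E_N$. Let $p_N^*$ be a nearest point of $\partial E_N$, with outer unit normal $n_N$, and define $r_N>0$ by $g_N(p_N^*+r_Nn_N)=1/N$. Magnify by $z=p_N^*+\max(r_N,|p_N-p_N^*|)\,n_N\zeta$. Then, with suitable $c_N$, every subsequence has a further subsequence to which (i) or (ii) applies.
\end{thm}

In (i) the set $D$ may be a line or a half-line, which is the Hermitian regime. Case (ii) contains the global limit of a fixed domain.

\section{Convergence of the correlation kernels}\label{crit}

In this section the measures $\mu_N$ are general, and $\|\cdot\|_N$ is the norm of $L^2(\mu_N)$. Let $q_N$ be entire, and let $k_N$ be the kernel of
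\[
\PP_N=\{e^{-q_N}p:\ \deg p<N\}\subset L^2(\mu_N).
\]
Non-constant $q_N$ will be needed only in Appendix~\ref{pot}.

\begin{lem}\label{two}
Let $\HH$ be a Hilbert space of analytic functions on a domain $G$, with reproducing kernel $k$. Assume the following.
\begin{itemize}
\item[(a)] Every sequence $f_N\in\PP_N$ with $\|f_N\|_N\le1$ is locally bounded on $G$, and its limit points lie in the unit ball of $\HH$.
\item[(b)] Every $f$ in a dense subspace of $\HH$ is the pointwise limit of some $f_N\in\PP_N$ with $\|f_N\|_N\to\|f\|$.
\end{itemize}
Then $k_N\to k$ locally uniformly on $G\times G$.
\end{lem}

\begin{proof}
We have $k_N(z,z)=\max\{|f(z)|^2:f\in\PP_N,\ \|f\|_N\le1\}$, and likewise for $k$. So (a) gives local boundedness and $\limsup k_N(z,z)\le k(z,z)$, while (b) gives $\liminf k_N(z,z)\ge k(z,z)$. A function analytic in $z$ and $\bar z'$ is determined by its diagonal, and Montel's theorem concludes the proof.
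\end{proof}

Let $\sigma_N$ be a probability measure with compact support $S_N$, and suppose that
\begin{equation}
\phi_N(z)=N\int\log|z-u|\,d\sigma_N(u)-\operatorname{Re}q_N(z)+\mathrm{const}_N
\end{equation}
is continuous. Put $d\nu_N=e^{2\phi_N}d\mu_N$. For $0<\delta\le\frac14$ we use the averaged dilation
\begin{equation}
f_\delta(z)=\frac1\delta\int_{1-2\delta}^{1-\delta}f(\lambda z)\,d\lambda .
\end{equation}

\begin{thm}\label{general}
Assume that there are $C_1,m\ge1$ and $\gamma>0$ such that:
\begin{itemize}
\item[(A)] $|\phi_N(z)-\phi_N(z')|\le1$ whenever $|z-z'|\le\br z^{-m}/C_1$;
\item[(B)] $\int\br z^{-m}d\nu_N\le C_1$, and $\nu_N(B(z,t))\ge(t/\br z)^m/C_1$ for $z\in S_N$ and $0<t\le1$;
\item[(C)] $\mu_N\to\mu$ vaguely and $\phi_N\to\phi$ locally uniformly;
\item[(D)] $\phi\ge0$, $\phi\not\equiv0$, and $\phi(\lambda z)\le\lambda^\gamma\phi(z)$ for $0<\lambda<1$; moreover $\sup_\delta\|f_\delta\|<\infty$ for every $f\in\HH(\mu,\phi)$.
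\end{itemize}
Then $\HH(\mu,\phi)$ is a non-zero reproducing kernel Hilbert space, and $k_N$ converges to its kernel locally uniformly on $\C^2$.
\end{thm}

\begin{proof}
Condition (A) and the first bound in (B) pass to the limit. By (A) and the mean value inequality, every entire $f$ satisfies
\begin{equation}\label{mean}
|f(z)|\le C_l\br z^{m-l}e^{\phi_N(z)}\Big(\int|f|^2e^{-2\phi_N}\br u^{2l}\,d^2u\Big)^{1/2}
\end{equation}
for each real $l$. The same holds with $\phi$ in place of $\phi_N$.

\step{(1) \underline{A $\bar\partial$-estimate with polynomial decay:}}
The Riesz measure $\omega=\Delta\phi/2\pi$ has infinite mass. Otherwise the circular means of $\phi$ would be $O(\log R)$, and since $\phi\ge0$, so would its maximum on $B(0,R)$. But by (D), $\phi$ grows at least like $R^\gamma$ along some ray.

Given $L\ge1$, choose $B=B(0,R)$ with $R\ge1$ and $\omega(B)>L$. The measures $\omega_N=N\sigma_N$ tend vaguely to $\omega$, so $\omega_N(B)>L$ for large $N$. Put
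\[
U_N(z)=\frac1{\omega_N(B)}\int_B\log|z-u|\,d\omega_N(u).
\]
Then $U_N$ is harmonic off $S_N$, and $\phi_N-LU_N$ is subharmonic. Both $LU_N$ and $\phi_N-LU_N$ are upper semicontinuous and their sum is continuous, so $U_N$ is continuous. Moreover
\begin{equation}\label{U}
|U_N(z)-\log\br z|\le C_L .
\end{equation}
Only the lower bound for $|z|\le2R$ needs an argument. It follows from Jensen's formula
\[
\int\log^+\frac1{|z-u|}\,d\omega_N(u)=\frac1{2\pi}\int_0^{2\pi}\phi_N(z+e^{i\vartheta})\,d\vartheta-\phi_N(z),
\]
whose right-hand side is bounded by (C).

H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} states that, for subharmonic $\psi$, the equation $\bar\partial u=F$ has a solution with $\int|u|^2e^{-\psi}(1+|z|^2)^{-2}\le\int|F|^2e^{-\psi}$, if the right-hand side is finite. With $\psi=2(\phi_N-LU_N)$ this becomes
\begin{equation}\label{dbar}
\int|u|^2e^{-2\phi_N}\br z^{2L-4}\,d^2z\le C_L\int|F|^2e^{-2\phi_N}\br z^{2L}\,d^2z .
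\end{equation}
The same construction gives \eqref{dbar} for $\phi$.

\step{(2) \underline{An a priori bound:}}
Let $M=m(m+1)/2$. We claim that, for large $N$,
\begin{equation}\label{apriori}
|f(z)|\le C\br z^Me^{\phi_N(z)}\|f\|_N,\qquad f\in\PP_N,\ z\in\C .
\end{equation}
Take $U_N$ with $L=1$, and let $f\neq0$. The function $\log|f|-\phi_N-MU_N$ is subharmonic off $S_N$ and tends to $-\infty$ at infinity. It therefore attains its maximum at some $z_0\in S_N$.

Let $t=\br{z_0}^{-m}/C_1$. By (A) and \eqref{U}, $|f|\le C|f(z_0)|$ on $B(z_0,t)$. Schwarz's lemma gives $|f|\ge|f(z_0)|/2$ on $B(z_0,ct)$. By (A) and (B),
\[
\|f\|_N^2\ge c\,|f(z_0)|^2e^{-2\phi_N(z_0)}\br{z_0}^{-2M}.
\]
This bounds the maximum, and \eqref{apriori} follows from \eqref{U}. Together with (C), it gives condition (a) of Lemma~\ref{two} for $\HH=\HH(\mu,\phi)$.

\step{(3) \underline{Approximation of decaying functions:}}
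Fix $L=2m+3$, and let $\HH_0\subset\HH$ consist of the entire functions with $|f|\le C_f\br z^{-L-2}e^\phi$. Let $f\in\HH_0$. Choose $R_N\to\infty$ so slowly that $|\phi_N-\phi|\le1$ on $B(0,R_N+2)$. Let $0\le\chi_N\le1$ be smooth, supported in this disc and equal to $1$ on $B(0,R_N)$, with $|\bar\partial\chi_N|\le1$.

Solve $\bar\partial u_N=f\bar\partial\chi_N$ as in \eqref{dbar}. The right-hand side of \eqref{dbar} is at most $C\int_{|z|>R_N}\br z^{-4}d^2z$, which tends to zero. Hence the entire functions $f_N=\chi_Nf-u_N$ tend to $f$ locally uniformly, and $\int|f_N|^2e^{-2\phi_N}\br z^{2L-4}d^2z\le C$. By \eqref{mean},
\[
|f_N(z)|\le C\br z^{-m-1}e^{\phi_N(z)} .
\]
Liouville's theorem shows that $f_N\in\PP_N$. By (B), the integrals $\int_{|z|>R}|f_N|^2d\mu_N$ tend to zero as $R\to\infty$, uniformly in $N$. Therefore $\|f_N\|_N\to\|f\|$.

\step{(4) \underline{Density:}}
By the last two steps, \eqref{apriori} holds on $\HH_0$ with $\phi$ and $\|\cdot\|$. The completion $\overline{\HH_0}$ is thus a reproducing kernel Hilbert space of entire functions, contained in $\HH$. By weak compactness, it contains every pointwise limit of a norm-bounded sequence of its elements. It remains to show that $\overline{\HH_0}=\HH$.

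For every $l$ there is an entire function $T$ with
\begin{equation}\label{mult}
T(0)=1,\qquad |T(z)|\le C\br z^{-l}e^{\phi(z)} .
\end{equation}
Indeed, take a cut-off $\chi$ equal to $1$ near $0$. Solve $\bar\partial u=z^{-1}\bar\partial\chi$ by \eqref{dbar} for $\phi$, with $l+m+3$ in place of $L$. Then $T=\chi-zu$ satisfies \eqref{mult}, by \eqref{mean}. In particular $\HH_0\neq0$.

Let $f\in\HH$ with $|f|\le C\br z^ne^\phi$, and fix $\delta$. By (D),
\[
|f_\delta|\le C\br z^ne^{(1-2\eta)\phi},\qquad\text{where }1-2\eta=(1-\delta)^\gamma .
\]
Take $T$ with $l=n+L+2$ and put $F_R(z)=f_\delta(z)T(z/R)$. If $R^{-\gamma}\le\eta$, then
\[
|F_R(z)|\le CR^l\br z^{-L-2}e^{(1-\eta)\phi(z)},
\]
so $F_R\in\HH_0$. On the set $\{\phi\le R^\gamma\}$ we have $\phi(z/R)\le1$, and hence $|F_R|\le C|f_\delta|$. The complement of this set contributes at most $CR^{2l}e^{-2\eta R^\gamma}$ to $\|F_R\|^2$. So $\|F_R\|$ stays bounded as $R\to\infty$, while $F_R\to f_\delta$ pointwise. Thus $f_\delta\in\overline{\HH_0}$. Letting $\delta\to0$ and using (D), we get $f\in\overline{\HH_0}$. Lemma~\ref{two} now applies.
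\end{proof}

\section{Local correlations for convex walls}\label{convex}

\subsection{The weight and the Green function}

\begin{lem}\label{wl}
Let $0\in E_N$. With constants depending only on $a$ and $C_0$, the measure defined by \eqref{weight} satisfies
\begin{align}
\mu_N(B(z,\lambda R))&\ge c\,\lambda^{2+\max(a,0)}\mu_N(B(z,R)),&&z\in E_N,\ 0<\lambda\le1,\label{doub}\\
\int F_\delta\,d\mu_N&\le C\int F\,d\mu_N,&&F\ge0.\label{dil}
\end{align}
\end{lem}

\begin{proof}
We may assume $w_N=\rho^a$. For \eqref{doub}, parametrise by $t\in[0,\ell]$ the part of a ray from $z$ that lies in $E_N\cap B(z,R)$. We compare the integrals of $\rho^at\,dt$ over $[0,\lambda\ell]$ and over $[0,\ell]$. For $a\ge0$, use $\rho(\lambda t)\ge\lambda\rho(t)$. For $a<0$, let $A$ be the supremum of $\rho$ on the segment. The first integral is at least $A^a\lambda^2\ell^2/2$. The second is at most $A^a\ell^2/(1+a)$, since $\rho$ dominates a tent function of height $A$.

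After a change of variables, \eqref{dil} follows from
\[
\frac1\delta\int_1^{1+4\delta}w_N(tz)\,dt\le Cw_N(z)\quad\text{for almost every }z .
\]
Both sides vanish off $E_N$, so let $z\in E_N^\circ$. For $a\ge0$, use $\rho(tz)\le t\rho(z)$. For $a<0$, let $\ell\le1+4\delta$ be maximal with $\ell z\in E_N$, and use $\rho(tz)\ge\rho(z)(\ell-t)/(\ell-1)$.
\end{proof}

\begin{lem}\label{gl}
Let $E\ni0$ be compact and convex, with interior points and Green function $g$.
\begin{itemize}
\item[(a)] For $0<\lambda<1$ we have $\sinh(g(\lambda z)/2)\le\sqrt\lambda\,\sinh(g(z)/2)$.
\item[(b)] Let $b\notin E$, let $z_0$ be the nearest point of $E$, and let $d=|b-z_0|$. Then $g\le6(R/d)\,g(b)$ on $B(z_0,R)$ for all $R\ge d$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $\lambda E\subset E$, the maximum principle gives $g(\lambda z)\le g(z)$. So $u=x\partial_xg+y\partial_yg$ is non-negative and harmonic off $E$, with $u(\infty)=1$. The exterior of $E$ is mapped conformally onto the unit disc by a function of modulus $e^{-g}$. Harnack's inequality therefore gives $u\ge\tanh(g/2)$. This says that $\frac{d}{d\log t}\log\sinh(g(tz)/2)\ge\frac12$ as long as $tz\notin E$, and (a) follows.

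(b) Let $n=(b-z_0)/d$. By convexity, $|z_0+tn-u|\ge\max(t,|z_0-u|)$ for $u\in E$ and $t>0$. Integrate the logarithm against the equilibrium measure of $E$. This shows that $g(z_0+tn)$ is at least the mean of $g$ over the circle $|z-z_0|=t$. As $g$ is non-negative and subharmonic, $g\le3g(z_0+2Rn)$ on $B(z_0,R)$. Finally, $g(z_0+tn)/t$ is non-increasing in $t$, by Harnack's inequality in a half-plane.
\end{proof}

\begin{lem}\label{hl}
Let $E$ be a continuum with connected complement and diameter at least $2$. Let $h$ be a positive multiple of its Green function, with $h\le C'\br z^n$. Then
\[
|h(z)-h(z')|\le C\br z^n|z-z'|^{1/2}\qquad\text{for }|z-z'|\le1,
\]
where $C$ depends only on $C'$ and $n$.
\end{lem}

\begin{proof}
Let $d(z)=\dist(z,E)$. Beurling's projection theorem \cite[Section III.9]{GM}, applied in the unit disc about a nearest point of $E$, gives $h(z)\le C\br z^nd(z)^{1/2}$. Hence $|\nabla h|\le2h/d\le C\br z^nd^{-1/2}$ off $E$. Use the first bound if $d(z)\le2|z-z'|$, and the second otherwise.
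\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{doub} and $\mu\ne0$, the masses $\mu_N(B(0,1))$ lie between two positive constants. Since $B(0,1)\subset B(z,\br z)$, \eqref{doub} also gives, for some $m$,
\begin{equation}\label{mass}
\int\br z^{-m}d\mu_N\le C,\qquad \mu_N(B(z,t))\ge c\,(t/\br z)^m\quad(z\in E_N,\ 0<t\le1).
\end{equation}
Inequality \eqref{dil} passes to $\mu$, first for continuous $F$ of compact support and then for all Borel $F\geq0$. As $|f_\delta|^2\le(|f|^2)_\delta$, we get
\begin{equation}\label{fd}
\|f_\delta\|\le C\|f\| .
\end{equation}

\step{(1) \underline{Case (i):}}
We apply Theorem~\ref{general} with $\phi_N=Ng_N$ and $q_N=0$, so that $\nu_N=\mu_N$ and $S_N\subset E_N$. Since $h\not\equiv0$, there is a point $b\notin D$, and Lemma~\ref{gl}(b) gives $Ng_N\le C\br z$. In particular $g_N\to0$, so the diameter of $E_N$ tends to infinity. Lemma~\ref{hl} gives (A), and \eqref{mass} is (B). Lemma~\ref{gl}(a) yields $h(\lambda z)\le\sqrt\lambda\,h(z)$ in the limit. With \eqref{fd} this is (D).

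\step{(2) \underline{Case (ii):}}
Translate so that $B(0,2r)\subset D$ for some $r>0$, and normalise $\rho_N(0)=1$. For large $N$, concavity gives
\begin{equation}\label{conc}
c_R\min\big(1,\dist(z,\partial E_N)\big)\le\rho_N(z)\le1+|z|/r,\qquad z\in E_N^\circ\cap B(0,R).
\end{equation}
Hence the constants $c_N$ lie between two positive numbers, and the $w_N$ are locally uniformly integrable. They are also bounded below on compact subsets of $D^\circ$, which gives condition (a) of Lemma~\ref{two}. It follows further that $\mu$ has a density comparable to $\rho^a$ on $D^\circ$ and no other mass. Here $\rho$ is a concave limit point of the $\rho_N$.

Fix $b_0\notin2D$ and an integer $n\ge m$. Let $\HH_0$ be the span of the functions $(z-b)^{-1}(z-b_0)^{-n}$ with $b\notin D$. The Faber polynomials $F_j$ of a convex set satisfy $|F_j|\le2$ on the set and $|F_j|\ge e^{jg}-1$ outside it \cite{KP}. Take those of $E_N$, with $j=\lfloor N/(n+1)\rfloor$. For $b\notin D$ we have $|F_j(b)|\to\infty$, so
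\[
\frac{1-F_j(z)/F_j(b)}{z-b}=\frac{1+o(1)}{z-b}\qquad\text{uniformly on }E_N .
\]
The left-hand side is a polynomial of degree $j-1$. Products of $n+1$ such polynomials, together with \eqref{mass}, give the approximation in Lemma~\ref{two}(b) for all elements of $\HH_0$.

It remains to show that $\HH_0$ is dense. Let $f\in A^2(D^\circ,\mu)$. By \eqref{fd}, $f_\delta\to f$ weakly, so it suffices to approximate $f_\delta$. Put $\lambda=1-\delta/2$ and $D'=D/\lambda$. Within distance $(1-\lambda)r$ of $\lambda D$, concavity gives $c\le\rho\le C\br z$. The mean value inequality then gives $|f|\le C\br z^{1/2}$ on $\lambda D$. So $f_\delta$ is analytic near $D'$, and is $O(\br z^{1/2})$ on $D'$. For $R\ge2$ let
\[
F(z)=f_\delta(z)\Big(1-\frac z{Rb_0}\Big)^{-n-3}.
\]
The last factor is bounded on $D'$ uniformly in $R$, because $D'/R\subset D$. Thus $F\to f_\delta$ in norm as $R\to\infty$. Cauchy's formula gives
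\[
F(z)=\frac1{2\pi i}\int_{\partial D'}\frac{(b-b_0)^nF(b)}{(b-z)(z-b_0)^n}\,db,\qquad z\in D .
\]
The numerator is $O(\br b^{-2})$, the length of $\partial D'\cap B(0,t)$ is at most $2\pi t$, and $\dist(\partial D',D)>0$. The integral therefore converges in the norm of $L^2(\mu)$, and $F$ lies in the closure of $\HH_0$.

\step{(3) \underline{Exhaustiveness:}}
In the coordinate $\zeta$ we have $0\in E_N\subset\{\operatorname{Re}\zeta\le0\}$ and $Ng_N(1)\ge1$. Normalise $\mu_N(B(0,1))=1$. By \eqref{doub} and Blaschke's selection theorem, $\mu_N\to\mu\ne0$ and $E_N\to D$ along a subsequence. If $Ng_N(1)$ is bounded along a further subsequence, Lemmas~\ref{gl}(b) and~\ref{hl} and the Arzel\`a--Ascoli theorem lead to case (i). Otherwise $Ng_N(1)\to\infty$. Then $|p_N-p_N^*|>r_N$ for large $N$, so $D\supset B(-1,1)$. Lemma~\ref{gl}(b) forces $Ng_N(b)\to\infty$ for every $b\notin D$, which is case (ii). \qed

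\section{Local correlations at weak and strong non-Hermiticity}\label{sthin}

Let $\Omega\subset\R^2$ be compact and convex, with interior points and with projection $[-1,1]$ on the first axis. Let $W=v\rho^a$ on $\Omega^\circ$ and $W=0$ elsewhere. Here $v$ is positive and continuous on $\Omega$, and $\rho$ is positive and concave on $\Omega^\circ$. We squeeze this shape by setting
\begin{equation}
E_N=\{x+i\ve_Ny:(x,y)\in\Omega\},\qquad w_N(x+i\ve_Ny)=W(x,y),
\end{equation}
where $\ve_N\to0$ and $N\ve_N\to\kappa\in(0,\infty]$. Finite $\kappa$ is weak non-Hermiticity, and $\kappa=\infty$ is strong non-Hermiticity. Up to a dilation by $1+O(\ve_N^2)$, the gas of \cite{NAKP} is the case where $\Omega$ is the unit disc, $W=(1-x^2-y^2)^a$ and $\kappa=s/2$.

At the edge we assume that $(1,0)\in\Omega$, and that near this point $\rho$ extends to a function that is negative off $\Omega$, with
\begin{equation}\label{tip}
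\rho(x,y)=2(1-x)-y^2+o(|1-x|+y^2).
\end{equation}
Suppose that $\partial\Omega$ has non-zero curvature at its rightmost point, and that $\rho$ is a $C^2$ defining function there. Then \eqref{tip} is just a normalisation of $y$ and $\rho$, in which the curvature is absorbed into $\kappa$.

\begin{thm}\label{thin}
The following limits hold locally uniformly in the interior of the limiting domains.

{\rm(a)} For every $x_0\in(-1,1)$, with $\kappa_0=\kappa/\sqrt{1-x_0^2}$,
\begin{equation}\label{bulk}
\ve_N^2K_N(x_0+\ve_Nz,x_0+\ve_Nz')\to
\frac{\sqrt{W(x_0,y)W(x_0,y')}}{2\pi}\int_{-\kappa_0}^{\kappa_0}\frac{e^{it(z-\bar z')}\,dt}{\int e^{-2tu}W(x_0,u)\,du}.
\end{equation}

{\rm(b)} Assume \eqref{tip}, and let $z=1-\ve_N^2(Z+1)/2$ and $z'=1-\ve_N^2(Z'+1)/2$. Then
\begin{equation}\label{edge}
\frac{\ve_N^4}4K_N(z,z')\to
\frac{\sqrt{u_2(Z)u_2(Z')}}{4\sqrt\pi\,\Gamma(a+1)}
\int_0^\kappa\frac{c^{\alpha+1}}{I_\alpha(2c)}\,
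\frac{J_\alpha(c\sqrt Z)}{Z^{\alpha/2}}\,\frac{J_\alpha(c\sqrt{\bar Z'})}{\bar Z'^{\alpha/2}}\,dc .
\end{equation}
\end{thm}

Both parts rest on a comparison with segments. Let $I_N\subset E_N$ be a segment joining a leftmost and a rightmost point of $E_N$. Let $J$ be a real interval whose Green function satisfies $g_J\le C_J\ve_N$ on $E_N$. The maximum principle gives
\begin{equation}\label{sand}
g_J-C_J\ve_N\le g_N\le g_{I_N}\qquad\text{on }\C .
\end{equation}
For $J=[j_1,j_2]$ we have $|\nabla g_J|=|(z-j_1)(z-j_2)|^{-1/2}$. Hence
\begin{equation}\label{gJ}
g_J(x+iy)\le\frac{|y|}{\sqrt{(x-j_1)(j_2-x)}},\qquad j_1<x<j_2 .
\end{equation}

\subsection{The bulk}

We first compute the kernel of a translation invariant space. Let $d\mu=W_0(y)\,d^2z$ be non-zero, and let $h=\max(-t_-y,-t_+y)+O(1)$ with $t_-<t_+$. Put $\widehat W_0(t)=\int e^{-2tu}W_0(u)\,du$, which is bounded below on $[t_-,t_+]$.

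Every $f\in\HH(\mu,h)$ is square integrable on some horizontal line. By the Paley--Wiener--Schwartz theorem and Plancherel's identity,
\begin{equation}\label{PW}
f(z)=\int_{t_-}^{t_+}F(t)e^{itz}dt,\qquad\|f\|^2=2\pi\int_{t_-}^{t_+}|F|^2\,\widehat W_0\,dt .
\end{equation}
Conversely, every $F$ for which the last integral is finite defines an element of $\HH(\mu,h)$. The kernel is therefore
\begin{equation}\label{PWk}
k(z,z')=\frac1{2\pi}\int_{t_-}^{t_+}\frac{e^{it(z-\bar z')}}{\widehat W_0(t)}\,dt .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thin}(a)]
In the magnified coordinate, $E_N$ tends to the horizontal strip $D$ determined by the cross-section of $\Omega$ at $x_0$. The weights converge pointwise on $D^\circ$ and are locally uniformly integrable by \eqref{conc}. Hence $d\mu=W(x_0,y)\,d^2z$.

By \eqref{gJ}, we may use \eqref{sand} with $J=[-1-\eta,1+\eta]$ for any $\eta>0$. So the functions $\ve_N^{-1}g_N(x_0+\ve_Nz)$ are locally bounded. They are equicontinuous by Lemmas~\ref{gl}(b) and~\ref{hl}. Any limit point $h_0$ is non-negative, vanishes on $D$ and is harmonic off $D$. On each of the two complementary half-planes it is thus a multiple of $\dist(z,D)$. By \eqref{sand},
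\[
\frac{|y|}{\sqrt{(1+\eta)^2-x_0^2}}-C_J\le h_0(z)\le\frac{|y|}{\sqrt{1-x_0^2}}+C .
\]
Letting $y\to\pm\infty$ and then $\eta\to0$, we find $h_0=\dist(z,D)/\sqrt{1-x_0^2}$. Consequently $Ng_N\to\kappa_0\dist(z,D)$ off $D$. For $\kappa<\infty$, the claim follows from Theorem~\ref{main}(i) and \eqref{PWk}.

For $\kappa=\infty$, Theorem~\ref{main}(ii) gives convergence to the Bergman kernel $k^{(\infty)}$ of $(D^\circ,\mu)$. To identify it, write $k^{(\kappa)}$ for the limit at finite $\kappa$. For each integer $j$, choose $N_j\ge j^2$ so large that the gas with $\ve=j/N_j$ has a kernel within $1/j$ of $k^{(j)}$ on a given compact set. These gases form a sequence with $\kappa=\infty$. Hence $k^{(j)}\to k^{(\infty)}$. The integral over $\R$ converges absolutely, by monotone convergence on the diagonal and the Cauchy--Schwarz inequality.
\end{proof}

For the elliptic gas, the Poisson integral
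\[
\int_{-1}^1(1-u^2)^ae^{-tu}\,du=\sqrt\pi\,\Gamma(a+1)(2/t)^\alpha I_\alpha(t),\qquad t>0,
\]
evaluates the denominator in \eqref{bulk}. This settles the two bulk conjectures of \cite{NAKP}.

\step{(1) \underline{Weak non-Hermiticity:}}
At every $x_0\in(-1,1)$, the magnification $x_0+\sqrt{1-x_0^2}\,z/N$ gives exactly \eqref{oldbulk}, with the same $s$.

\step{(2) \underline{Strong non-Hermiticity:}}
Let $\tau\to1$ in any way such that $N^2(1-\tau)\to\infty$. The magnification $x_0+2\ve_N\sqrt{1-x_0^2}\,z$ gives \eqref{oldbulk} with $s=1$ and the integral extended to $(0,\infty)$. This is the strongly non-Hermitian bulk kernel of \cite{NAKP}, now obtained by a single limit at every bulk point.

\subsection{The edge}

\begin{proof}[Proof of Theorem \ref{thin}(b)]
By \eqref{tip}, the magnified domains tend to
\[
D=\{1+X-Y^2/4\ge0\}=\{|\operatorname{Im}\sqrt Z|\le1\},
\]
and $\ve_N^{-2}\rho\to1+X-Y^2/4$. After normalisation, and again by \eqref{conc}, the limiting measure is $u_2(Z)\,d^2Z$ on $D$.

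Convexity and \eqref{tip} give $y^2\le C(1-x)$ on $\Omega$. By \eqref{gJ}, we may use \eqref{sand} with $J=[-1-\eta,1]$. In the coordinate $Z$,
\[
\ve_N^{-1}g_{I_N}\to|\operatorname{Im}\sqrt{Z+1}|,\qquad
\ve_N^{-1}g_J\to(1+\eta/2)^{-1/2}|\operatorname{Im}\sqrt{Z+1}| .
\]
As before, $\ve_N^{-1}g_N$ has limit points $h_0$, which are non-negative, zero on $D$ and harmonic off $D$. The square root maps $\C\setminus D$ onto a half-plane, so $h_0$ is a multiple of $|\operatorname{Im}\sqrt Z|-1$ there. Letting $Z\to-\infty$ and then $\eta\to0$ in \eqref{sand} shows that the multiple is $1$. Thus $Ng_N\to\kappa(|\operatorname{Im}\sqrt Z|-1)$ off $D$.

By Theorem~\ref{main}, the limiting kernel exists and depends only on $a$ and $\kappa$. For $\kappa<\infty$ we may therefore read it off from the elliptic gas with $s=2\kappa$. The substitutions $Z\mapsto\kappa^2Z$ and $c\mapsto c/\kappa$, with the Jacobian $\kappa^4$, turn \eqref{oldedge} into \eqref{edge}. The case $\kappa=\infty$ follows by the diagonal argument used in the bulk.
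\end{proof}

For $\kappa=\infty$, \eqref{edge} is the weighted Bergman kernel of the parabola. It describes the tip on the scale of its radius of curvature, and does not appear in \cite{NAKP}. The limit $s\to\infty$ taken there looks at a thinner layer along the wall. That limit, too, can be obtained directly and at every boundary point.

Consider the elliptic gas with any $\tau=\tau_N$ such that $N^2(1-\tau_N)\to\infty$, and put $\cosh2t_N=1/\tau_N$. In the coordinate $z=\cosh(t+i\vartheta)$ with $t\ge0$, we have $g_N=\max(t-t_N,0)$ and
\[
\rho_N=\frac{\sinh(t_N-t)\sinh(t_N+t)\,|\sinh(t_N+i\vartheta)|^2}{\sinh^2t_N\cosh^2t_N}.
\]
For any $\xi_N=t_N+i\vartheta_N$, magnify by $z=\cosh\xi_N+N^{-1}\zeta\sinh\xi_N$. Since $Nt_N\to\infty$, we have $t+i\vartheta=\xi_N+\zeta/N+o(1/N)$. So $D=\{\operatorname{Re}\zeta\le0\}$, the normalised weight tends to $|\operatorname{Re}\zeta|^a$, and $h=\max(\operatorname{Re}\zeta,0)$. Theorem~\ref{main}(i) and \eqref{PWk}, after a rotation, give
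\begin{equation}\label{trunc}
k(\zeta,\zeta')=\frac{2^a}{\pi\Gamma(a+1)}\int_0^1t^{a+1}e^{t(\zeta+\bar\zeta')}\,dt .
\end{equation}
This is the edge kernel of truncated unitary matrices \cite{ZS}.

\section{Summary}

For a gas behind a convex wall, two objects determine the local statistics: the local limit of the weight, and the local limit of $N$ times the Green function. A finite limit of the latter restricts the growth of the entire functions in the limiting space. An infinite limit leaves the full Bergman space. The kernels \eqref{oldbulk} and \eqref{oldedge} belong to the strip and the parabola, which explains their universality.

Our method gives no rate of convergence. The global limit is identified as a weighted Bergman kernel, but we have no closed form for it beyond the known cases. We also have none for the corner kernels of Appendix~\ref{corner}. The soft edge at weak non-Hermiticity is not treated here.

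\appendix

\section{Corners of Lipschitz domains}\label{corner}

Let $E$ be the closure of a fixed Jordan domain with Lipschitz boundary, not necessarily convex, and let $g$ be its Green function. Suppose that $\partial E$ has one-sided tangents at $0\in\partial E$, enclosing an interior angle $\theta\in(0,2\pi)$. Rotate so that $E/r$ tends, as $r\to0$, to the closed sector $D=\{|\arg z|\ge\pi-\theta/2\}$. Let the weight on $E$ be $v(z)\dist(z,\partial E)^a$, with $a>-1$. Here $v$ is measurable, lies between two positive constants, and is continuous at $0$ with $v(0)=1$. Choose $r_N\to0^+$ with $g(r_N)=1/N$.

\begin{thm}
The kernels $r_N^{2+a}k_N(r_Nz,r_Nz')$ converge locally uniformly on $\C^2$ to the kernel of $\HH(\mu,h)$, where
\[
d\mu=\dist(z,\partial D)^a\,d^2z\ \text{ on }D,\qquad
h(z)=\operatorname{Re}z^{\pi/(2\pi-\theta)}\ \text{ off }D,\qquad h=0\ \text{ on }D .
\]
The limit is non-zero and depends only on $\theta$ and $a$. For $\theta=\pi$ it is \eqref{trunc}.
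\end{thm}

\begin{proof}
We apply Theorem~\ref{general} with $\phi_N(z)=Ng(r_Nz)$. For small $R>0$ we have $\dist(R,E)\ge cR$. The Carleson estimate for Lipschitz domains \cite{JK} gives $g\le Cg(R)$ on $B(0,R)$, and Harnack's inequality gives $g(2R)\le Cg(R)$. Iterating, and using $g(z)\le C|z|$ for $|z|$ bounded away from zero, we obtain $\phi_N\le C\br z^n$ for some $n$.

Lemma~\ref{hl} gives (A) and equicontinuity. Every limit point of $\phi_N$ vanishes on $D$, is non-negative and harmonic in the complementary sector, and equals $1$ at $z=1$. It is therefore $h$.

The Lipschitz condition gives $c\,t^{2+a}\le\mu_N(B(z,t))\le Ct^{2+a}$ for the magnified measures, when $z\in\partial E/r_N$ and $t\le1/r_N$. This yields (B). The same upper bound, with $a$ replaced by a slightly larger multiple of $a$, gives local uniform integrability of the weights. Hence $\mu_N\to\mu$. Finally, (D) holds because $h$ and $\mu$ are homogeneous.
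\end{proof}

\section{Almost Hermitian gases in a confining potential}\label{pot}

The kernel \eqref{bulk} also governs gases without a wall. The text of \cite{Am} was not available to us, and we claim no priority for those cases of the next theorem that it may contain.

Let $V\in C^1(\R)$ satisfy $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. Assume that its equilibrium measure has a bounded density $\varrho$, supported on a finite union $S$ of intervals. Assume also that $\varrho$ is continuous and positive at $x_0$. Let
\[
w_N(x+iy)=e^{-NV(x)}W_N(x,Ny),
\]
where the measurable functions $W_N$ satisfy three conditions:
\begin{itemize}
\item $0\le W_N(x,y)\le Ce^{-L|y|}$ for some $L>2\pi\sup\varrho$;
\item $W_N(x,y)\ge c$ for $x\in S$ and $|y|\le c\dist(x,\partial S)$;
\item $W_N(x_0+x/N,y)\to W_0(y)$ for almost every $(x,y)$.
\end{itemize}

\begin{thm}
The gas magnified by $x_0+z/N$ converges in law to the determinantal process with kernel \eqref{PWk} relative to $W_0(y)\,d^2z$, where $t_\pm=\pm\pi\varrho(x_0)$.
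\end{thm}

For Gaussian $W_0$ this is the kernel of \cite{FKS}.

\begin{proof}
Let $G(z)=\int\log|z-t|\varrho(t)\,dt+\mathrm{const}$. The constant is chosen so that $2G\le V$ on $\R$, with equality on $S$ \cite[Theorem I.1.3]{ST}. We apply Theorem~\ref{general} with $q_N(z)=\frac12NV(x_0)+\frac12V'(x_0)z$ and
\[
\phi_N(z)=NG(x_0+z/N)-\operatorname{Re}q_N(z),\qquad
d\mu_N=e^{2\operatorname{Re}q_N(z)}w_N(x_0+z/N)\,d^2z .
\]
Then $\mu_N\to W_0(y)\,d^2z$ by bounded convergence. For $y>0$, the derivative $\partial_yG$ is $\pi$ times the Poisson integral of $\varrho$, and $G$ is even in $y$. It follows that $\phi_N\to\pi\varrho(x_0)|y|$ locally uniformly, which gives (C). It also follows that
\begin{equation}\label{vert}
0\le G(x+iy)-G(x)\le\pi|y|\sup\varrho .
\end{equation}

By \eqref{vert}, the density of $\nu_N$ is bounded, and it is at least $W_N$ above and below $S$. For $z\in S_N$ and $t\le1$, the mass $\nu_N(B(z,t))$ is thus at least $ct^2$ if $|z|\le cN$, and at least $ct^2/N$ otherwise. This gives (B).

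Since $\varrho$ is bounded, $G$ is H\"older continuous with exponent $\frac12$. Near $x_0$ it is Lipschitz. This follows from \eqref{vert}, the identity $2G=V$ on $S$, and the interior gradient estimate for harmonic functions. Hence $|\phi_N(z)-\phi_N(z')|\le C\br z^{1/2}|z-z'|^{1/2}$ for $|z-z'|\le1$, which gives (A).

Finally, $\widehat W_0$ is bounded above and below on $[t_-,t_+]$. By \eqref{PW}, the norm of $\HH(\mu,\phi)$ is equivalent to that of $L^2(\R)$, and (D) follows.
\end{proof}

\end{document}
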